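\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Reg}{\mathcal R}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Minimax-optimal two-sample testing by betting}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ramdas showed that on any standard Borel space a single anytime-valid two-sample procedure attains the weighted Jensen--Shannon information to first order, for every limiting ratio of the sample sizes. We determine how much of this information must be lost. Let $m$ be the smaller sample size and $N$ the total. Suppose that the log density ratio is bounded and has $d$ linear parameters besides an intercept, the laws being otherwise arbitrary. We give an explicit e-process, valid under every adaptive allocation, whose regret is at most
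\[
\tfrac d2\log m+\log^+(m/\sqrt N)+(1+o(1))\log\log m
\]
uniformly in $N$, and we prove that none of the three coefficients can be lowered. The middle term is the price of leaving the allocation open. The same e-process keeps the first-order guarantee for all pairs of laws and attains the optimal Stein and Hoeffding exponents on every standard Borel space. At infinite divergence and extreme imbalance, no procedure on an uncountable space can guarantee a positive fraction of the information.
\end{abstract}

\section{Introduction}
Two independent i.i.d.\ streams with laws $P$ and $Q$ are observed in an order that may depend on the data. After $a$ observations from the first and $b$ from the second, the evidence against $P=Q$ is reported as a wealth $W_{a,b}$. Put $N=a+b$ and $m=\min(a,b)$. The expected log wealth of a valid procedure is at most
\begin{equation}\label{eq:I}
I_{a,b}(P,Q)=a\KL(P\|M)+b\KL(Q\|M),\qquad M=(aP+bQ)/N,
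\end{equation}
and an oracle that knows $P,Q,a,b$ attains this value \cite{turner}. The main result of Ramdas \cite[Corollary~9.12]{ramdas} is one e-process for which $m^{-1}\log W_{a,b}$ has the same limit as $m^{-1}I_{a,b}$ whenever $m\to\infty$ and $a/N$ converges. It leaves open the optimal size of the \emph{regret} $I_{a,b}-\E\log W_{a,b}$.

We construct an e-process $W^*$ that has the same first-order guarantee and also minimizes the regret. Let $\Reg_{a,b}(W)$ be the worst-case regret over a bounded $d$-parameter density-ratio model, defined in Section~\ref{sec:regret}. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:main}
\min_W\ \limsup_{m\to\infty}\frac{\Reg_{a,b}(W)-r_{a,b}}{\log\log m}=1,
\qquad r_{a,b}=\frac d2\log m+\log^+\frac m{\sqrt N}.
\end{equation}
The minimum is over all e-processes and is attained by $W^*$. The limit superior places no restriction on the larger sample.

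\paragraph{The price of an unplanned allocation.}
The first term of $r_{a,b}$ is the usual cost of learning $d$ parameters \cite{rissanen}. The second arises because the least favorable null $M$ moves with $b/N$. A fixed null is therefore least favorable for a family of alternatives with one extra parameter, the allocation. The data resolve that parameter to within $N^{-1/2}$, so it has about $m/\sqrt N$ distinguishable values of order $m/N$. This cost disappears at $N=m^2$. The $\log\log m$ term pays for the unknown order of magnitude of $m/N$.

On an alphabet of $d+1$ letters, Stirling's formula shows that the all-data code of \cite[Theorem~9.5]{ramdas} loses $\frac d2\log(ab)+O(1)$ at strictly positive laws. The leading terms compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}\toprule
Allocation & Code of \cite{ramdas} & $W^*$ (optimal)\\\midrule
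$a=b$, or any fixed rational ratio & $d\log m$ & $\frac d2\log m$\\
typical sizes with bounded ratio & $d\log m$ & $\frac{d+1}2\log m$\\
typical sizes with $N\asymp m^\gamma$, $1<\gamma<2$ & $\frac{d(1+\gamma)}2\log m$ & $\frac{d+2-\gamma}2\log m$\\
$N\ge m^2$ & $\frac d2\log(mN)$ & $\frac d2\log m$\\\bottomrule
\end{tabular}
\end{center}

\paragraph{Regret of e-variables and e-processes.}
For exponential-family nulls of dimension $d$, Hao and Gr\"unwald \cite{hao} show that conditional e-variables gain $\frac d2\log n$ over universal inference at a fixed sample size $n$, but usually do not form an e-process. For paired Bernoulli data, Wang et al.\ \cite{wang} report a loss of $(\frac12+c_1)\log n$, with a small $c_1>0$, for the process of \cite{turner}. Theorem~\ref{thm:planned} reduces this to $\frac12\log n+O(\log\log n)$. The closest lower bound is due to Corenflos \cite{corenflos}, who finds a price of order $\log\log n$ for anytime validity in a Gaussian location problem. We find the same order for balanced pairs, using the same kind of stopping rule. When the allocation is open, the price is $\frac12\log n$.

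\paragraph{Ingredients of the construction.}
Our bets are the score e-variables of \cite[Theorem~9.1]{ramdas}, which are related to the label-prediction tests of \cite{lheritier}. Maximizing over an intercept gives the profile likelihood of the density-ratio model \cite{qin}. We prove validity by domination with a martingale that depends on the null law, as in \cite{rrlk}, and use an iterated-logarithm mixing density of the type in \cite{robbins}. The new step is to mix over the allocation and to round it in both directions, which keeps the larger sample size out of the penalty.

\paragraph{Arbitrary laws and classical efficiency.}
Theorem~\ref{thm:growth} recovers the first-order result of \cite{ramdas} without discarding observations. When both directed divergences are finite and positive, it gives $\log W^*_{a,b}/I_{a,b}\to1$ uniformly over allocations. Theorem~\ref{thm:nogo} shows that no procedure on an uncountable space has this property for all $P\ne Q$.

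The optimal error exponents in \cite[Section~10]{ramdas}, like the classical ones \cite{gutman}, concern finite alphabets. On general spaces, Tusn\'ady \cite{tusnady} used finite partitions for one-sample problems, and Zhu et al.\ \cite{zhu} obtained the two-sample exponent at a fixed level with kernel tests. Theorem~\ref{thm:errors} shows that $W^*$ attains the optimal exponent at both fixed and exponentially small levels, for arbitrary laws and every limiting allocation, with at most one exceptional level exponent.

\section{Model, validity, and two comparison lemmas}
Let $\X$ be standard Borel, and let $X_1,X_2,\ldots\sim P$ and $Y_1,Y_2,\ldots\sim Q$ be independent. Expectation is written $\E_{P,Q}$, or $\E_R$ when $P=Q=R$. For $a,b\ge1$ put
\[
w=a/N,\qquad v=b/N,\qquad z=ab/N\in[m/2,m],\qquad M_u=(1-u)P+uQ.
\]
We write $Pf=\int f\,dP$, $\|\cdot\|$ for the supremum norm, $|\cdot|$ for the Euclidean norm, and $\kl$ for Bernoulli relative entropy. Constants $C$ never depend on the sample sizes or the data.

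\begin{definition}
Let $W_{a,b}\ge0$ be a statistic of $(X_{1:a},Y_{1:b})$, with $W_{a,b}=0$ if $ab=0$. A \emph{predictable allocation} picks the next stream from the past observations and produces counts $(a_t,b_t)$. The family $W$ is an \emph{e-process} if $\E_RW_{a_\tau,b_\tau}\le1$ for every law $R$, predictable allocation, and bounded stopping time $\tau$.
\end{definition}
Each of our lower bounds needs this property only along deterministic allocations. Splitting log densities through $M_v$ gives the identity
\begin{equation}\label{eq:pyth}
a\KL(P\|R)+b\KL(Q\|R)=I_{a,b}(P,Q)+N\KL(M_v\|R).
\end{equation}

A \emph{score} is a bounded measurable function $h$ on $\X$. Its log payoff is
\begin{equation}\label{eq:F}
F_{a,b}(h)=-\sum_{i=1}^a\log\{w+ve^{h(X_i)}\}-\sum_{j=1}^b\log\{v+we^{-h(Y_j)}\}.
\end{equation}
As a function of the score value $x$, each term has second derivative $-wve^x/(w+ve^x)^2\ge-wve^{|x|}$. Hence, for any score $g$,
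\begin{equation}\label{eq:taylor}
F_{a,b}(h+g)\ge F_{a,b}(h)+F'_{a,b}(h)g-\tfrac12ze^{\|h\|+\|g\|}\|g\|^2,
\end{equation}
where $F'_{a,b}(h)g=\sum_j\frac{wg}{w+ve^h}(Y_j)-\sum_i\frac{ve^hg}{w+ve^h}(X_i)$. If $dQ=e^h\,dP$, then
\begin{equation}\label{eq:oracle}
\E_{P,Q}F_{a,b}(h)=I_{a,b}(P,Q),\qquad \E_{P,Q}F'_{a,b}(h)g=0.
\end{equation}

\begin{lemma}[Localized likelihood comparison]\label{lem:local}
Let $W$ be an e-process, let $\KL(P\|R)$ and $\KL(Q\|R)$ be finite, and let $\rho$ be a bounded statistic of $(X_{1:a},Y_{1:b})$. Then
\[
\exp\{\E_{P,Q}\log W_{a,b}-I_{a,b}(P,Q)\}
\le\exp\{N\KL(M_v\|R)+\E_{P,Q}\rho\}\ \E_R[W_{a,b}e^{-\rho}].
\]
\end{lemma}
\begin{proof}
Let $L$ be the density of $P^a\otimes Q^b$ with respect to $R^N$. Jensen's inequality gives $\E_{P,Q}\log(W_{a,b}e^{-\rho}/L)\le\log\E_R[W_{a,b}e^{-\rho}]$, and \eqref{eq:pyth} evaluates $\E_{P,Q}\log L$.
\end{proof}

The second lemma is the standard use of randomized stopping times; compare \cite{koolen,corenflos}.

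\begin{lemma}[Randomized stopping]\label{lem:stop}
Let $W_1,\ldots,W_n$ be the values of an e-process at increasing deterministic times of a deterministic allocation. Let $\zeta_i\ge0$ be determined by the data at the $i$th time, with $\sum_i\zeta_i\le C$. Then $\sum_i\E_R[\zeta_iW_i]\le C$.
\end{lemma}
\begin{proof}
For $0<t\le C$, let $\tau_t$ be the first $i$ with $\zeta_1+\cdots+\zeta_i\ge t$, or $n$ if there is none. Each $\tau_t$ is a stopping time, and $\sum_i\zeta_iW_i\le\int_0^CW_{\tau_t}\,dt$.
\end{proof}

\section{Profile bets and aggregation}
\subsection{Validity under every allocation}
Define the profile payoff
\[
\Lambda_{a,b}(h)=\max_{c\in\R}F_{a,b}(h+c).
\]
The derivative in $c$ is negative when $h+c>0$ everywhere and positive when $h+c<0$ everywhere. The maximum is therefore attained at some $\hat c$ with $|\hat c|\le\|h\|$.

For $0<x\le2$, put
\[
L(x)=3+\log(2/x),\qquad \lambda(x)=2L(x)\log^2L(x),\qquad k(x)=\frac1{x\lambda(x)},
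\]
and let $k(x)=0$ for $x>2$. On $(0,2]$ the function $xk(x)$ increases, while $k$ decreases because $1/L+2/(L\log L)<1$ for $L\ge3$. Also $\int_\R k(|x|)\,dx=1/\log3<1$. Fix weights $\mu_u>0$ summing to one, indexed by the rationals $u\in[0,1]$, and set
\begin{equation}\label{eq:omega}
\eps=\max\{N^{-1/2},m^{-1}\},\qquad
\omega_{a,b}=\frac\eps4\sum_u\mu_u\,k(|u-v|+\eps).
\end{equation}

\begin{theorem}[Discounted profile payoffs]\label{thm:valid}
For every score $h$, the family $\omega_{a,b}\exp\{\Lambda_{a,b}(h)-4\|h\|\}$ is an e-process.
\end{theorem}
\begin{proof}
Fix a null law $R$ and put $B=\|h\|$. For $s\in[0,1]$ let $f_s=(1-s+se^h)^{-1}$, $g_s=e^hf_s$, and
\[
Z(s)=\prod_{i=1}^a\frac{f_s(X_i)}{Rf_s}\prod_{j=1}^b\frac{g_s(Y_j)}{Rg_s}.
\]
Under $R$, this is a martingale starting at one along every predictable allocation. Let $\theta(s)=sRg_s$, so that $1-\theta(s)=(1-s)Rf_s$. Since $\theta'(s)=R(e^hf_s^2)\ge e^{-B}$, the map $\theta$ is an increasing bijection of $[0,1]$. Extend its inverse by zero on $(-\infty,0)$ and by one on $(1,\infty)$; the extension is $e^B$-Lipschitz. The mixture
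\[
\overline Z=\int_\R Z(\theta^{-1}(t))\sum_u\mu_uk(|t-u|)\,dt
\]
is a nonnegative martingale with initial value below one. It suffices to show that it dominates the stated statistic for all $a,b\ge1$ and all data.

\emph{The best member of the family.} Put $\hat s=ve^{\hat c}/(w+ve^{\hat c})$, $\hat\theta=\theta(\hat s)$, and $y=|\hat\theta-v|/\eps$. Then $\hat s\le e^Bv$ and $1-\hat s\le e^Bw$. Moreover $(1-\hat s)f_{\hat s}=w/(w+ve^{h+\hat c})$ and $\hat sg_{\hat s}=v/(v+we^{-h-\hat c})$. By Pinsker's inequality and $N\eps^2\ge1$,
\begin{equation}\label{eq:surplus}
\log Z(\hat s)=\Lambda_{a,b}(h)+N\kl(v\|\hat\theta)\ge\Lambda_{a,b}(h)+2y^2.
\end{equation}

\emph{Rounding in both directions.} The functions $\log f_s$ and $\log g_s$ are convex in $s$. Since $|e^h-1|f_s\le e^B$, we have $\partial_s^2f_s\le2e^{2B}f_s$ and $\partial_s^2g_s\le2e^{2B}g_s$. The second derivatives of $\log Rf_s$ and $\log Rg_s$ are thus at most $2e^{2B}$, and $\log Z(s)+Ne^{2B}s^2$ is convex. For $s_-\le\hat s\le s_+$ it follows that
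\begin{equation}\label{eq:round}
\log Z(\hat s)\le\max\{\log Z(s_-),\log Z(s_+)\}+Ne^{2B}(\hat s-s_-)(s_+-\hat s).
\end{equation}
Let $\delta=e^{-4B}\eps$, $J_-=[\hat\theta-\delta,\hat\theta]$, and $J_+=[\hat\theta,\hat\theta+\delta]$. Take any $t_\pm\in J_\pm$ and $s_\pm=\theta^{-1}(t_\pm)$. Both $\hat s-s_-$ and $s_+-\hat s$ are at most $e^{-3B}\eps$, and one of them is at most $\min(\hat s,1-\hat s)\le e^Bm/N$. The last term of \eqref{eq:round} is therefore at most $\min(N\eps^2,m\eps)=1$. As $t_-$ and $t_+$ were arbitrary, one of the two intervals, say $J$, satisfies
\[
Z(\theta^{-1}(t))\ge Z(\hat s)/e\qquad\text{for every }t\in J.
\]

\emph{The mass of $J$.} For $t\in J$ and $u\in[0,1]$ we have $|t-u|\le2$ and $|t-u|\le(1+y)(|u-v|+\eps)$. The two monotonicity properties of $k$ give $k(|t-u|)\ge k(|u-v|+\eps)/(1+y)$ for $t\ne u$. Integrating over $J$ and using \eqref{eq:surplus},
\[
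\overline Z\ge\frac{4e^{2y^2}}{e(1+y)}\ \omega_{a,b}\exp\{\Lambda_{a,b}(h)-4B\}.
\]
The first factor exceeds one because $4(1+2y^2)\ge3(1+y)$.
\end{proof}

Keeping a single term of \eqref{eq:omega} gives, for each rational $u\in[0,1]$,
\begin{equation}\label{eq:price-u}
\log(1/\omega_{a,b})\le\log(1+\sqrt N|u-v|)+\log\lambda(|u-v|+1/m)+\log(4/\mu_u).
\end{equation}
Put $\ell(t)=\log\lambda(1/t)$ for $t\ge1$. This function increases, and $\ell(t)\sim\log\log t$ as $t\to\infty$. Choosing $u\in\{0,1\}$ with $|u-v|=m/N$ yields
\begin{equation}\label{eq:price}
\log(1/\omega_{a,b})\le\log^+(m/\sqrt N)+\ell(\min\{m,N/m\})+C.
\end{equation}

\subsection{The universal mixture}
Choose increasing finite partitions $\mathcal A_j$ that generate the Borel sets. Let $\mathcal V$ be any countable list of finite-dimensional linear spaces of scores, each containing the constants, that includes the space of $\mathcal A_j$-measurable functions for every $j$. Let $\Pi$ be a probability law on scores that gives positive weight to a nondegenerate Gaussian law on each $V\in\mathcal V$, and puts any remaining weight on countably many individual scores. Define
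\begin{equation}\label{eq:W}
W^*_{a,b}=\frac12+\frac{\omega_{a,b}}2\int\exp\{\Lambda_{a,b}(h)-4\|h\|\}\,\Pi(dh).
\end{equation}
By Theorem~\ref{thm:valid} and Tonelli's theorem, $W^*$ is an e-process.

\begin{proposition}[Pathwise regret]\label{prop:path}
Let $V\in\mathcal V$ have dimension $d+1$, and let $B>0$. There is a constant $C$ such that, for all $a,b\ge1$, all data, and all $h\in V$ with $\|h\|\le B$,
\[
\log W^*_{a,b}\ge F_{a,b}(h)-\frac d2\log m-\log(1/\omega_{a,b})-C.
\]
\end{proposition}
\begin{proof}
Take a basis $1,\psi_1,\ldots,\psi_d$ of $V$ with $|\psi|\le1$ everywhere. Restrict the integral in \eqref{eq:W} to the scores $h+c+\vartheta\cdot\psi$ with $|c|\le1$ and $|\vartheta|\le m^{-1/2}$. Their norms are at most $B+2$, so on this set $\Pi$ dominates a fixed positive multiple of $dc\,d\vartheta$. By \eqref{eq:taylor} and $z\le m$,
\[
\Lambda_{a,b}(h+c+\vartheta\cdot\psi)\ge F_{a,b}(h+\vartheta\cdot\psi)
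\ge F_{a,b}(h)+F'_{a,b}(h)(\vartheta\cdot\psi)-\tfrac12e^{B+1}.
\]
The linear term averages to zero over the ball. By Jensen's inequality, the integral of its exponential is at least the volume of the ball, which is a constant times $m^{-d/2}$.
\end{proof}

\section{The minimax regret}\label{sec:regret}
\subsection{Density-ratio models at arbitrary sample sizes}
Fix $V\in\mathcal V$ of dimension $d+1\ge2$, and $B>0$. Let $\mathcal M$ consist of all pairs $(P,Q)$ with $dQ=e^h\,dP$ for some $h\in V$ with $\|h\|\le B$. No other condition is placed on $P$. Define
\begin{equation}\label{eq:regret}
\Reg_{a,b}(W)=\sup_{(P,Q)\in\mathcal M}\{I_{a,b}(P,Q)-\E_{P,Q}\log W_{a,b}\},
\end{equation}
and recall that $r_{a,b}=\frac d2\log m+\log^+(m/\sqrt N)$.

\begin{theorem}[Minimax regret]\label{thm:main}
There is a constant $C$ with the following properties. For all $a,b\ge1$,
\begin{equation}\label{eq:upper}
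\Reg_{a,b}(W^*)\le r_{a,b}+\ell(\min\{m,N/m\})+C.
\end{equation}
Every e-process $W$ satisfies $\Reg_{a,b}(W)\ge\frac d2\log m-C$ for all $a,b\ge1$, and
\begin{equation}\label{eq:kraft}
\sum_{\sqrt a\le b\le a}\frac1b\exp\{r_{a,b}-\Reg_{a,b}(W)\}\le C\qquad\text{for every }a\ge1.
\end{equation}
Consequently \eqref{eq:main} holds, and $W^*$ attains the minimum.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:path}, \eqref{eq:oracle}, and \eqref{eq:price} give \eqref{eq:upper}. We turn to the lower bounds. The model is symmetric in the streams, so assume $b\le a$.

\emph{A finite submodel.} Choose $d+1$ points at which evaluation is a bijection from $V$ to $\R^{d+1}$. All laws below live on these points. Let $R$ be uniform on them, and let $1,\phi_1,\ldots,\phi_d$ be an orthonormal basis of $L^2(R)$; then $|\phi|^2=d$. For small $x\in\R^d$, the law $R_x=(1+x\cdot\phi)R$ has $R_x\phi=x$. Every small function on these points extends to an element of $V$ of small norm. There is therefore $\kappa\in(0,1)$ such that
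\begin{equation}\label{eq:sub}
(R_x,R_y)\in\mathcal M\qquad\text{whenever }|x|,|y|\le3\kappa.
\end{equation}

\emph{Alternatives with a common pooled law.} Fix $a$, and group the integers $1\le b\le a$ by the value $i=\lceil b/\sqrt a\rceil$. Let $b_i$ maximize $b^{d/2}e^{-\Reg_{a,b}(W)}$ within group $i$. We shall prove
\begin{equation}\label{eq:groups}
\sum_ib_i^{d/2}e^{-\Reg_{a,b_i}(W)}\le C.
\end{equation}
Let $n_i$ be the largest power of two not exceeding $b_i$, and put
\[
\xi=a^{-1/2}\sum_{l\le a}\phi(X_l),\qquad \bar\phi_n=n^{-1}\sum_{l\le n}\phi(Y_l),\qquad A=\{y\in\R^d:\kappa\le|y|\le2\kappa\}.
\]
For $y\in A$, the pair $P=R_{-b_iy/a}$, $Q=R_y$ belongs to $\mathcal M$, and its pooled law at sizes $(a,b_i)$ is $R$. Apply Lemma~\ref{lem:local} with $\rho=|\xi+iy|^2+n_i|\bar\phi_{n_i}-y|^2$. Since $|\E_{P,Q}\xi+iy|\le|y|\le2$, we have $\E_{P,Q}\rho\le2d+4$. Integrating the resulting inequality over $y\in A$ and using $b_i\le2n_i$ gives
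\begin{equation}\label{eq:zeta}
b_i^{d/2}e^{-\Reg_{a,b_i}(W)}\le C\,\E_R[\zeta_iW_{a,b_i}],\qquad
\zeta_i=\int_Ae^{-|\xi+iy|^2}\,\nu_{n_i}(dy),
\end{equation}
where $\nu_n$ is the probability law with density $(n/\pi)^{d/2}e^{-n|y-\bar\phi_n|^2}$.

\emph{The weights have bounded sum.} If $i\le|\xi|/(4\kappa)$ or $i\ge2|\xi|/\kappa$, then $|\xi+iy|\ge\kappa i/2$ on $A$, so $\zeta_i\le e^{-\kappa^2i^2/4}$. Also $\zeta_1\le1$. The remaining indices satisfy $i\ge2$ and lie within a factor $8$ of each other. For them $i\sqrt a/2<b_i\le i\sqrt a$, so $n_i$ takes at most five values. For each such value, move the sum over $i$ inside the integral. The points $\xi+iy$ lie on a line with spacing at least $\kappa$, so $\sum_ie^{-|\xi+iy|^2}\le2\sum_{l\ge0}e^{-\kappa^2l^2}$. Thus $\sum_i\zeta_i\le C$ for all data. Lemma~\ref{lem:stop}, along the allocation $X_1,\ldots,X_a,Y_1,Y_2,\ldots$, now turns \eqref{eq:zeta} into \eqref{eq:groups}.

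\emph{Conclusion.} Each term of \eqref{eq:groups} is at most $C$, which gives $\Reg_{a,b}(W)\ge\frac d2\log b-\log C$ for every $b\le a$. For $\sqrt a\le b\le a$ we have $b^{-1}e^{r_{a,b}}\le b^{d/2}/\sqrt a$, and each group has at most $2\sqrt a$ members. This proves \eqref{eq:kraft}. Finally $\sum_{\sqrt a\le b\le a}b^{-1}\sim\frac12\log a$, so for each large $a$ some $b\in[\sqrt a,a]$ has $\Reg_{a,b}(W)\ge r_{a,b}+\log\log a-O(1)$. The limit superior in \eqref{eq:main} is therefore at least one for every $W$, and at most one for $W^*$ by \eqref{eq:upper}.
\end{proof}

\begin{remark}[The lower bound holds at typical sizes]
Draw $b$ from $[\sqrt a,a]$ with probability proportional to $1/b$. By \eqref{eq:kraft} and Markov's inequality, $\Reg_{a,b}(W)\ge r_{a,b}+\log\log a-t$ except with probability $O(e^{-t})$. Likewise, if $\sqrt a\le n\le a/2$, then $\Reg_{a,b}(W)\ge r_{a,b}-t$ for all but a fraction $O(e^{-t})$ of $b\in(n,2n]$. For bounded ratios, the optimal regret at typical sizes is thus $\frac{d+1}2\log m+O(1)$.
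\end{remark}

\subsection{Planned allocations}
The same process avoids the middle term of $r_{a,b}$ at every rational ratio, without being told which one is used. An iterated logarithm remains even for balanced pairs.

\begin{theorem}[Rational ratios and balanced pairs]\label{thm:planned}
If $v=u+O(N^{-1/2})$ for a fixed rational $u\in[0,1]$, then
\[
\Reg_{a,b}(W^*)\le\frac d2\log m+\ell(m)+O(1).
\]
With $\kappa$ as in \eqref{eq:sub}, every e-process $W$ satisfies
\[
\limsup_{n\to\infty}\frac{\Reg_{n,n}(W)-\frac d2\log n}{\log\log n}\ge\frac{\kappa^2}2.
\]
\end{theorem}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:path}, \eqref{eq:oracle}, and \eqref{eq:price-u}. For the lower bound we stop at a first crossing on a geometric grid, as Corenflos \cite{corenflos} does in the Gaussian problem.

Keep the notation of the preceding proof. Let $J$ be a large integer, $n_j=J^j$ for $1\le j\le J$, $\gamma_1=1-2\kappa^2/3$, and $\gamma_2=1-\kappa^2/2$. Put
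\[
T_j=\frac1{2\sqrt{n_j}}\sum_{l\le n_j}\{\phi_1(X_l)+\phi_1(Y_l)\},
\]
and let $G_j$ be the event that $j$ is the first index with $T_j\ge\sqrt{\gamma_1\log J}$. These events are disjoint, so the weights $\zeta_j=\mathbf 1_{G_j}+1/J$ sum to at most two.

Fix $j$ and $y\in\R^d$ with $y_1\ge\kappa$ and $|y|\le2\kappa$. Let $x=(\sqrt{\gamma_2(\log J)/n_j},0,\ldots,0)$, $P=R_{x-y}$, and $Q=R_{x+y}$. For large $J$ this pair is in $\mathcal M$. All estimates below are uniform in $j$ and $y$ as $J\to\infty$. Under $(P,Q)$,
\[
\E T_i=\sqrt{\gamma_2J^{i-j}\log J},\qquad
\operatorname{Var}T_i=\tfrac12(R_x\phi_1^2-x_1^2-y_1^2)\le\tfrac12(1-\kappa^2)+o(1).
\]
For $i<j$ the mean is $o(1)$ and the summands of $T_i$ are $O(J^{-1/2})$. Bernstein's inequality bounds the probability of a crossing at $i$ by $J^{-\gamma_1/(1-\kappa^2)+o(1)}=o(1/J)$. Since $\gamma_2>\gamma_1$, Chebyshev's inequality gives a crossing at $j$ with probability $1-o(1)$. Hence $\PP_{P,Q}(G_j)=1-o(1)$.

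Apply Lemma~\ref{lem:local} with $\rho=n_j|\bar\phi_{n_j}-x-y|^2-\log\zeta_j$. Its mean is at most $d+\PP_{P,Q}(G_j^c)\log J=o(\log J)$. The pooled law is $R_x$, and $2n_j\KL(R_x\|R)=(\gamma_2+o(1))\log J$. Integration over $y$ gives
\[
n_j^{d/2}e^{-\Reg_{n_j,n_j}(W)}\le J^{\gamma_2+o(1)}\,\E_R[\zeta_jW_{n_j,n_j}].
\]
By Lemma~\ref{lem:stop} along the alternating allocation, the last expectation is at most $2/J$ for some $j$. For this $j$ we obtain $\Reg_{n_j,n_j}(W)\ge\frac d2\log n_j+(\kappa^2/2-o(1))\log J$. It remains to note that $n_j\ge J$ and $\log\log n_j\le(1+o(1))\log J$.
\end{proof}

\subsection{Smooth density ratios}
For infinite-dimensional models the learning cost dominates, and the usual entropy and hypercube arguments apply on the scale of the smaller sample; compare \cite{yang}. Let $\X=[0,1]^D$, and let $\mathcal H_\beta$ be the unit ball of the H\"older space of order $\beta>0$. It has a $2^{-l}$-net in supremum norm of log cardinality $O(2^{lD/\beta})$ \cite[Theorem~2.7.1]{vw}. Let $\Pi$ give weight proportional to $2^{-l}$ to the uniform law on this net, for each $l\ge1$. One prior can do this for all rational $\beta$ at once.

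\begin{proposition}[H\"older classes]
Define the regret \eqref{eq:regret} over all pairs with $dQ=e^h\,dP$ and $h\in\mathcal H_\beta$. For all sufficiently large $m$ and every e-process $W$,
\[
\Reg_{a,b}(W^*)\le Cm^{D/(2\beta+D)},\qquad \Reg_{a,b}(W)\ge C^{-1}m^{D/(2\beta+D)}.
\]
\end{proposition}
\begin{proof}
Keep in \eqref{eq:W} only the point of the $l$th net closest to $h$. By \eqref{eq:taylor}, \eqref{eq:oracle}, and \eqref{eq:price}, the regret is $O(m4^{-l}+2^{lD/\beta}+l+\log m)$. Take $2^l\asymp m^{\beta/(2\beta+D)}$.

For the converse assume $b\le a$. Let $\psi$ be smooth and compactly supported in $(0,1)^D$, with $\int\psi=0$ and $\int\psi^2=1$. Put $\psi_i(x)=n^{D/2}\psi(nx-i)$ for $i\in\{0,\ldots,n-1\}^D$. For each sign vector $\sigma$, let $g_\sigma=t\sum_i\sigma_i\psi_i$ with $t=\eta n^{-\beta-D/2}$. Its H\"older norm is $O(\eta)$. For a small constant $\eta>0$, the densities $1-vg_\sigma$ and $1+wg_\sigma$ therefore form a pair in the model, and their pooled law $R$ is uniform.

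Choose $n=\lfloor(\eta^2b/32)^{1/(2\beta+D)}\rfloor$, so that $bt^2\ge32$. The average $b^{-1}\sum_j\psi_i(Y_j)$ has mean $wt\sigma_i$ and variance at most $2/b$. Since $w\ge1/2$, its sign $\hat\sigma_i\in\{\pm1\}$ differs from $\sigma_i$ with probability at most $1/4$. Apply Lemma~\ref{lem:local} with $\rho$ the Hamming distance between $\hat\sigma$ and $\sigma$, and average over $\sigma$:
\[
e^{-\Reg_{a,b}(W)}\le e^{n^D/4}\Bigl(\frac{1+e^{-1}}2\Bigr)^{n^D}\le e^{-n^D/8}.\qedhere
\]
\end{proof}

\section{Log-optimality for arbitrary laws}
\subsection{Attainment uniformly over allocations}
We now drop all assumptions on $(P,Q)$. For $0<u<1$ define
\begin{align*}
\Gamma_u(P,Q)&=\frac{\KL(P\|M_u)}u+\frac{\KL(Q\|M_u)}{1-u},\\
\Phi_u(h;P,Q)&=-\frac1uP\log(1-u+ue^h)-\frac1{1-u}Q\log\{u+(1-u)e^{-h}\}.
\end{align*}
At the endpoints put $\Gamma_0=\KL(Q\|P)$, $\Gamma_1=\KL(P\|Q)$, $\Phi_0=1-Pe^h+Qh$, and $\Phi_1=1-Qe^{-h}-Ph$. Then $I_{a,b}=z\Gamma_v$. For a fixed score, $\Phi_u$ is continuous in $u\in[0,1]$, uniformly in the two laws.

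Let $\mathcal S$ be the set of scores measurable with respect to some $\mathcal A_j$, and let $\widehat P_a,\widehat Q_b$ be the empirical laws. Since $F_{a,b}(h)=z\Phi_v(h;\widehat P_a,\widehat Q_b)$, Proposition~\ref{prop:path} and \eqref{eq:price} give, for all data,
\begin{equation}\label{eq:master}
\log W^*_{a,b}\ge z\Phi_v(h;\widehat P_a,\widehat Q_b)-C_h\log(2m),\qquad h\in\mathcal S.
\end{equation}
The next lemma restates the variational facts of \cite[Section~9]{ramdas} in this normalization.

\begin{lemma}[Variational formula]\label{lem:var}
For $u\in[0,1]$, $\Gamma_u(P,Q)=\sup_{h\in\mathcal S}\Phi_u(h;P,Q)$. The map $u\mapsto\Gamma_u(P,Q)$ is continuous from $[0,1]$ to $[0,\infty]$.
\end{lemma}
\begin{proof}
Let $p,q$ be densities with respect to $P+Q$. As a function of the score value $x$, the integrand of $\Phi_u$ vanishes at zero and has derivative $(q-pe^x)/(1-u+ue^x)$. It is maximized at $x=\log(q/p)\in[-\infty,\infty]$, and the maximum integrates to $\Gamma_u$. Clipping this maximizer to $[-B,B]$ gives nonnegative values that increase to the maximum as $B\to\infty$. By monotone convergence, the supremum over all scores is $\Gamma_u$. A score is the bounded almost-everywhere limit of its conditional expectations given $\mathcal A_j$ under $M_{1/2}$, so $\mathcal S$ suffices.

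The formula shows that $\Gamma_u$ is lower semicontinuous in $u$. On $(0,1)$ it is continuous because $u(1-u)\Gamma_u=\inf_R\{(1-u)\KL(P\|R)+u\KL(Q\|R)\}$ is finite and concave. Taking $R=P$ gives $\Gamma_u\le\Gamma_0/(1-u)$ and hence continuity at zero. The other endpoint is symmetric.
\end{proof}

\begin{theorem}[Universal log-optimality]\label{thm:growth}
For every $(P,Q)$ there is an event of probability one on which
\[
z^{-1}\log W^*_{a,b}\longrightarrow\Gamma_u(P,Q)
\]
for every $u\in[0,1]$ and every sequence of sizes with $m\to\infty$ and $v\to u$. If $P\ne Q$, then on this event $\log W^*_{a,b}/I_{a,b}\to1$ along every sequence with $m\to\infty$ and $I_{a,b}=O(m)$. In particular, if $\KL(P\|Q)$ and $\KL(Q\|P)$ are finite and positive,
\begin{equation}\label{eq:uniform}
\sup_{a,b\ge n}\left|\frac{\log W^*_{a,b}}{I_{a,b}(P,Q)}-1\right|\longrightarrow0\qquad\text{a.s.\ as }n\to\infty.
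\end{equation}
\end{theorem}
\begin{proof}
Almost surely, the empirical frequencies of all partition cells converge. Then \eqref{eq:master} and Lemma~\ref{lem:var} show that the limit inferior is at least $\Gamma_u$.

For the upper bound, take a rational $u'\in[0,1]$ with $\Gamma_{u'}<\infty$, and let $L_{a,b}$ be the likelihood ratio of $(P,Q)$ against the null $M_{u'}$. Along the allocation $Y_1,\ldots,Y_n,X_1,X_2,\ldots$, a change of measure gives $\E_{P,Q}[W^*_\tau/L_\tau]\le1$ for bounded stopping times. Hence $\PP_{P,Q}(\sup_aW^*_{a,n}/L_{a,n}>n^2)\le n^{-2}$, and the same holds with the streams exchanged. By Borel--Cantelli, almost surely $W^*_{a,b}\le m^2L_{a,b}$ whenever $m$ is large. Intersect these events, and the strong-law events for the two sums in $\log L_{a,b}$, over $u'$.

If $0<u<1$, the limit superior is then at most $\Gamma_u+\KL(M_u\|M_{u'})/\{u(1-u)\}$ by \eqref{eq:pyth}. Let $u'\to u$ and use $\KL(M_u\|M_{u'})\le\kl(u\|u')$. If $u\in\{0,1\}$ and $\Gamma_u<\infty$, take $u'=u$; then $L_{a,b}$ involves only the smaller sample and $z^{-1}\log L_{a,b}\to\Gamma_u$. If $\Gamma_u=\infty$, no upper bound is needed.

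The remaining claims follow by passing to subsequences on which $v$ converges, because $\Gamma_u$ is continuous in $u$ and positive when $P\ne Q$.
\end{proof}

\subsection{Infinite divergence}
When $\KL(Q\|P)=\infty$ and $a/b\to\infty$, Theorem~\ref{thm:growth} gives only $b^{-1}\log W^*_{a,b}\to\infty$. One would like \eqref{eq:uniform} for all $P\ne Q$. The following slow-rate construction, in the spirit of \cite{devroye}, shows that no rate of divergence can be guaranteed, even at fixed sample sizes.

\begin{theorem}[No universal rate at infinite divergence]\label{thm:nogo}
Let $\X$ be uncountable, let $a_b\ge1$ be any sizes, and let $0\le t_b\to\infty$. For each $b$, let $E_b\ge0$ be a statistic of $(X_{1:a_b},Y_{1:b})$ with $\E_RE_b\le1$ for all $R$. There are mutually singular $P,Q$ such that, almost surely, $\log E_b\le bt_b$ for all large $b$. In particular, if $a_b/b\to\infty$, there are mutually singular laws with
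\[
\limsup_{b\to\infty}\frac{\log E_b}{I_{a_b,b}(P,Q)}\le0\qquad\text{a.s.}
\]
\end{theorem}
\begin{proof}
For $l\ge1$ put $n_l=2^l\max(\{1\}\cup\{b^4:t_b<l\})<\infty$. By the Borel isomorphism theorem, we may take $\X=\prod_{l\ge1}(\{1,\ldots,n_l\}\times\{0,1\})$. An observation thus has an address and a bit at each level. Let $P$ be the uniform product law. Given functions $f_l:\{1,\ldots,n_l\}\to\{0,1\}$, let $Q_f$ draw independent uniform addresses and set the bit at level $l$ to the value of $f_l$ at the address. Then $Q_f\perp P$.

Choose the $f_l$ independently and uniformly. Let $G_b$ be the event that $Y_1,\ldots,Y_b$ have distinct addresses at every level $l>t_b$. Its complement has probability at most $b^2\sum_{l>t_b}n_l^{-1}\le b^{-2}$. Average over $f$ and condition on addresses in $G_b$. The bits at levels $l>t_b$ are then independent and uniform, and independent of the at most $bt_b$ other bits. The averaged law of the data, restricted to $G_b$, is therefore at most $2^{bt_b}P^{a_b+b}$. By Markov's inequality, $E_b>b^22^{bt_b}$ has averaged probability at most $2b^{-2}$.

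Borel--Cantelli and Fubini's theorem give an $f$ for which, almost surely, $\log E_b\le bt_b\log2+2\log b\le bt_b$ for all large $b$. For the last claim take $t_b=\{\log^+(a_b/b)\}^{1/2}$, and note that mutually singular laws have $I_{a,b}=a\log(N/a)+b\log(N/b)\ge b\log(a/b)$.
\end{proof}

\section{Fixed-sample error exponents on general spaces}
The pathwise bound \eqref{eq:master} also controls rare events. Fix $(P,Q)$. For $u\in[0,1]$, laws $S,T$, and $c\ge0$, define
\[
\mathcal D_u(S,T)=\frac{\KL(S\|P)}u+\frac{\KL(T\|Q)}{1-u},\qquad
H_u(c)=\inf\{\mathcal D_u(S,T):\Gamma_u(S,T)\le c\},
\]
with $0/0=0$ and $x/0=\infty$ for $x>0$. Write $H_u(c-)$ for the left limit, with $H_u(0-)=H_u(0)$. Both $\mathcal D_u$ and, by Lemma~\ref{lem:var}, $\Gamma_u$ are convex in $(S,T)$. Thus $H_u$ is convex and nonincreasing, and $H_u(c-)=H_u(c)$ except possibly at one positive $c$, where $H_u$ becomes finite.

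\begin{theorem}[Optimal Stein and Hoeffding exponents]\label{thm:errors}
Take deterministic sizes with $m\to\infty$ and $v\to u\in[0,1]$, and levels $\alpha$ bounded away from one with $z^{-1}\log(1/\alpha)\to c\in[0,\infty)$. The test that rejects when $W^*_{a,b}\ge1/\alpha$ has level $\alpha$, and its miss probability $\beta$ under $(P,Q)$ satisfies
\[
\liminf\,-z^{-1}\log\beta\ge H_u(c).
\]
Every sequence of tests of level $\alpha$ under all common laws satisfies $\limsup\,-z^{-1}\log\beta\le H_u(c-)$.
\end{theorem}
At a fixed level, the exponent is $H_u(0)=-\{u(1-u)\}^{-1}\log\int p^{1-u}q^u\,d(P+Q)$ for $0<u<1$, and $H_0(0)=\KL(P\|Q)$. For strictly positive laws on a finite alphabet, the theorem recovers the Stein and Hoeffding exponents of \cite[Theorems~10.2 and~10.5]{ramdas}.

\begin{proof}
Markov's inequality gives the level. Fix $0\le t<H_u(c)$; if $H_u(c)=0$, the first claim is trivial. Give probability laws the weakest topology that makes integrals of scores continuous. Sublevel sets of relative entropy are compact in this topology \cite[Theorem~6.2.10]{dz}, so $\mathcal K=\{\mathcal D_u\le t\}$ is compact. Every pair in $\mathcal K$ has $\Gamma_u>c$. By Lemma~\ref{lem:var} and compactness, there are a finite set $\mathcal S_0\subset\mathcal S$ and $\delta>0$ such that $\max_{h\in\mathcal S_0}\Phi_u(h;S,T)>c+\delta$ on $\mathcal K$.

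All these scores are measurable with respect to one partition $\mathcal A_j$, with $K$ cells. Let $\mathcal L$ be the set of pairs $(S,T)$ with $\mathcal A_j$-measurable densities relative to $P$ and $Q$ respectively. It is a product of two finite-dimensional simplices. Almost surely it contains a pair $(\widetilde P,\widetilde Q)$ with the empirical cell probabilities. The set
\[
\mathcal C=\Bigl\{(S,T)\in\mathcal L:\max_{h\in\mathcal S_0}\Phi_u(h;S,T)\le c+\delta\Bigr\}
\]
is compact and disjoint from $\mathcal K$. By \eqref{eq:master}, far enough along the sequence a miss implies $(\widetilde P,\widetilde Q)\in\mathcal C$.

Let $\mathcal D^n_u$ be $\mathcal D_u$ with the weights $1/u$ and $1/(1-u)$ truncated at $n$. These functions are continuous on $\mathcal L$ and increase to $\mathcal D_u$, so $\mathcal D^n_u>t$ on $\mathcal C$ for some fixed $n$. By uniform convergence, eventually $\mathcal D^n_v>t$ on $\mathcal C$ as well. The variable $\widetilde P$ has at most $(a+1)^K$ values $S$, each of probability at most $e^{-a\KL(S\|P)}$. Since $z/v=a$, Jensen's inequality gives
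\[
\E_{P,Q}\exp\{z\min(1/v,n)\KL(\widetilde P\|P)\}\le(a+1)^{Knz/a}=e^{o(z)}.
\]
The same bound holds for the second sample. Independence and Markov's inequality give $\beta\le e^{-zt+o(z)}$. Let $t\uparrow H_u(c)$.

For the converse, let $\varphi$ be any level-$\alpha$ test. Take $(S,T)$ with $\mathcal D_u(S,T)<\infty$, and with $S=T$ if $c=0$ or $\Gamma_u(S,T)<c$ if $c>0$. In the first case $\E_{S,T}\varphi\le\alpha$. In the second, the log likelihood ratio of $(S,T)$ against the null $(1-u)S+uT$, divided by $z$, tends in probability to $\Gamma_u(S,T)$; for $u\in\{0,1\}$ the larger sample contributes nothing. Splitting on this ratio gives $\E_{S,T}\varphi\le o(1)+\alpha e^{z\{\Gamma_u(S,T)+\delta\}}\to0$ for small $\delta>0$. In both cases $\E_{S,T}(1-\varphi)$ is eventually bounded away from zero.

Under $(S,T)$, the log likelihood ratio against $(P,Q)$, divided by $z$, tends in probability to $\mathcal D_u(S,T)$. Here finiteness forces $S=P$ if $u=0$ and $T=Q$ if $u=1$. For every $\delta>0$, therefore,
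\[
\beta\ge e^{-z\{\mathcal D_u(S,T)+\delta\}}\{\E_{S,T}(1-\varphi)-o(1)\}.
\]
The infimum of $\mathcal D_u$ over these pairs is $H_u(c-)$.
\end{proof}

\section{Discussion}
First-order log-optimality does not distinguish a planned allocation from an open one, but the regret does. Leaving the ratio open costs one extra parameter when the samples are comparable, and this cost decreases to zero as the larger sample reaches the square of the smaller. The lower bound needs no adaptive choice of stream: it arises when one sample is collected first and the other is stopped optionally. One e-process pays this minimal cost, is log-optimal for all laws, and has the classical error exponents.

The sharp regret results assume a bounded log density ratio. Theorem~\ref{thm:nogo} shows that some restriction on the laws is needed, but tail conditions may suffice. For balanced pairs, we locate the coefficient of $\log\log n$ only between a positive constant and one. We have not optimized the additive constants or studied the computation of \eqref{eq:W}.

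\end{document}
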